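\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lead}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Ordinary sections of Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a projective scheme in characteristic~$p$ \emph{ordinary} if Frobenius
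acts bijectively on the cohomology of its structure sheaf. Koblitz (1975)
proved that general complete intersections in projective space are ordinary.
We determine the codimensions in which this Bertini property holds inside
every ordinary Calabi--Yau variety.

\noindent
In codimension one it holds for every nonempty complete ample linear system,
with no condition on the degree or on~$p$, and an ordinary member exists over
the ground field. In every higher codimension and every characteristic it
fails: we construct a smooth ordinary Calabi--Yau hypersurface none of whose
linear sections of that codimension is ordinary.
\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a projective scheme over a perfect field~$k$ of characteristic
$p>0$. We call $Z$ \emph{ordinary} if
\begin{equation}\label{eq:ordinary}
  F\colon H^i(Z,\cO_Z)\to H^i(Z,\cO_Z)\quad\text{is bijective for all } i,
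\end{equation}
where $F$ is induced by the $p$th power map. In top degree, this says that
the Hasse--Witt matrix is invertible. For smooth curves, abelian varieties
and K3 surfaces, \eqref{eq:ordinary} is the usual notion. For other smooth
varieties it is weaker than ordinarity in the sense of Bloch and Kato, which
we do not study.

The Bertini problem for ordinarity asks when~\eqref{eq:ordinary} passes from
a variety to its general sections. For projective space the answer is
classical. General hypersurfaces and complete intersections are ordinary, by
Koblitz~\cite{Koblitz} and, for hypersurfaces, Miller~\cite{Miller}.
Illusie~\cite{Illusie} proved the corresponding statement for the stronger
notion, and Adolphson and Sperber~\cite{AS} gave another proof for
hypersurfaces using hypergeometric series. Koblitz also studied sections of
other varieties as the degree tends to infinity.

We are interested in all degrees, including hyperplane sections. The natural
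ambient varieties for this are the \emph{Frobenius split} ones~\cite{MR}. As
on projective space, Frobenius is injective on the cohomology of all their
line bundles. Say that a smooth projective variety is \emph{Calabi--Yau} if
its canonical bundle is trivial, so that abelian varieties are included. Such
a variety is Frobenius split exactly when it is ordinary.

\begin{problem*}
Let $X$ be an ordinary Calabi--Yau variety and $L$ a very ample line bundle
on~$X$. Is the intersection of $c$ general members of $|L|$ ordinary?
\end{problem*}

This is a special case of the Bertini problem. We know of no printed source
for this exact formulation, and of no earlier answer to it for any~$c$. We
make no claim about sections of sufficiently large degree of an arbitrary
ordinary variety.

\lead{The answer is yes for $c=1$ and no for every $c\ge2$.}
For $c=1$ we prove more (Theorem~\ref{thm:divisors}). The bundle $L$ need
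only be ample and have a nonzero section, the Calabi--Yau hypothesis can be
relaxed, and an ordinary member exists over~$k$, even for $k=\FF_p$. In
particular, the general curve in any effective ample class on an ordinary K3
or abelian surface is ordinary.

For every $c\ge 2$ and every prime~$p$, we construct a smooth ordinary
Calabi--Yau hypersurface such that \emph{no} linear section of
codimension~$c$ is ordinary (Theorem~\ref{thm:counter}). Together, the two
theorems give, for each $d\ge1$, a smooth ordinary hypersurface without any
ordinary section of degree~$d$ (Corollary~\ref{cor:degree}). So the positive
result does not extend to all ordinary varieties, in any fixed degree.

The classical proofs locate an ordinary member by degeneration, or by
isolating a term of the Hasse--Witt determinant in terms of the monomials on
projective space. An arbitrary Calabi--Yau variety has no such monomials. We
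instead identify the Hasse--Witt matrix with the divided Jacobian matrix of a
lifting of Frobenius on the parameter space $H^0(X,L)$. The counterexamples
are combinatorial: their equations are sums over forests in a finite group of
large girth.

\lead{Outline.}
Section~\ref{sec:context} places the problem among related topics, and
Section~\ref{sec:prelim} recalls the trace of Frobenius. Codimension one is
treated in Section~\ref{sec:one} and higher codimension in
Section~\ref{sec:higher}. Section~\ref{sec:conclusion} lists what our
arguments leave undecided.

\section{Where Ordinary Sections Matter}\label{sec:context}

\lead{In point counting,}
the zeta function of a projective scheme over a finite field is congruent
modulo~$p$ to an alternating product of characteristic polynomials of
Frobenius on the groups $H^i(Z,\cO_Z)$; see~\cite{Katz}.
Condition~\eqref{eq:ordinary} says that each of these polynomials has the
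largest possible degree.

\lead{In the theory of curves,}
a smooth curve of genus~$g$ is ordinary exactly when its Jacobian has $p^g$
geometric points killed by~$p$. The general curve of genus~$g$ is ordinary.
This gives no information about curves on a fixed surface, since they usually
form a small subfamily. Theorem~\ref{thm:divisors} shows that, on an ordinary
K3 or abelian surface, the smooth curves of a very ample class never lie
entirely in the non-ordinary locus.

\lead{In commutative algebra,}
Schwede and Zhang~\cite{SZ} proved that $F$-purity, the local form of
Frobenius splitting, passes to general hyperplane sections. The global form
does not, because a smooth ample divisor in a Calabi--Yau variety is of
general type. Ordinarity is a global consequence of splitting that still has
a chance of being inherited. Our results say that it always survives one cut
and need not survive two.

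\section{Preliminaries}\label{sec:prelim}

An additive map $\kappa$ of $k$-vector spaces is \emph{$p^{-1}$-linear} if
$\kappa(a^pv)=a\kappa(v)$ for $a\in k$. As $k$ is perfect, a $p$-linear or
$p^{-1}$-linear endomorphism of a finite-dimensional space is injective if
and only if it is surjective.

Let $X$ be smooth, projective and geometrically connected of dimension~$n$,
with canonical bundle~$\omega$. For every line bundle~$M$, the Cartier
operator gives a $p^{-1}$-linear \emph{trace}
\[
  \Tr\colon H^0(X,\omega\otimes M^p)\to H^0(X,\omega\otimes M).
\]
It is Serre dual to $F\colon H^n(X,M^{-1})\to H^n(X,M^{-p})$, and it satisfies
\begin{equation}\label{eq:projection}
  \Tr(a^pu)=a\Tr(u)
\end{equation}
for sections $a$ of any line bundle. Taking $M=\omega^{-1}$ gives a map
$H^0(X,\omega^{1-p})\to k$. If this map is nonzero, then $X$ is Frobenius
split. In that case $F\colon H^i(X,M)\to H^i(X,M^p)$ is injective for all $i$
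and~$M$. Consequently $X$ is ordinary, and
\begin{equation}\label{eq:vanishing}
  H^i(X,L^{-1})=0\quad\text{for $L$ ample and $i<n$.}
\end{equation}
For all this, see~\cite[Sections~1.2 and~1.3]{BK}.

On a polynomial ring $S=k[v_1,\dots,v_n]$, the trace is the $p^{-1}$-linear
map given by
\[
  \Tr\bigl((v_1\cdots v_n)^{p-1}v^{p\alpha}\bigr)=v^\alpha
  \qquad(\alpha\in\ZZ_{\ge0}^n)
\]
and by zero on all other monomials. It also satisfies~\eqref{eq:projection}.
Let $f_1,\dots,f_r$ be a regular sequence of forms with product~$P$, defining
$Z\subset\PP^{n-1}$ with $\dim Z\ge1$. Then Frobenius on
$H^{\dim Z}(Z,\cO_Z)$ is dual to
\begin{equation}\label{eq:HW}
  w\mapsto\Tr(P^{p-1}w)\quad\text{on}\quad
  \bigl(S/(f_1,\dots,f_r)\bigr)_{\deg P-n}.
\end{equation}
This is the standard description of the Hasse--Witt operator;
compare~\cite{Katz,Koblitz}. Indeed, the Koszul complex identifies
$H^{\dim Z}(Z,\cO_Z)$ with the subspace of $H^{n-1}(\PP^{n-1},\cO(-\deg P))$
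killed by all~$f_i$, and Frobenius acts on that subspace as $P^{p-1}F$.

\section{Codimension One: Ordinary Divisors from a Jacobian Determinant}
\label{sec:one}

Here is the positive result in full.

\begin{theorem}\label{thm:divisors}
Let $X$ be a smooth, projective, geometrically connected variety of dimension
$n\ge2$ over a perfect field~$k$ of characteristic~$p$. Assume that
$\Tr(\tau^{p-1})\ne0$ for some $\tau\in H^0(X,\omega^{-1})$. Let $L$ be an
ample line bundle with $H^0(X,L)\ne0$. Then the ordinary members of $|L|$
form a dense open subset. Moreover, for every $k$-basis of $H^0(X,L)$, some
nonzero $\FF_p$-linear combination of the basis vectors defines an ordinary
divisor.
\end{theorem}

For an ordinary Calabi--Yau variety, Serre duality shows that any nonzero
$\tau$ satisfies the hypothesis. It also holds for smooth projective toric
varieties, with $\tau$ defining the boundary. The divisor in the last
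sentence of the theorem is not claimed to be smooth.

\lead{The parameter space.}
Put $V:=H^0(X,L)$ and define
\[
  \Phi\colon H^0(X,L^p)\to V,\qquad
  \Phi(u):=\frac{\Tr(\tau^{p-1}u)}{\Tr(\tau^{p-1})}.
\]
This map is $p^{-1}$-linear, and $\Phi(v^p)=v$ for $v\in V$
by~\eqref{eq:projection}. For $s\in V$, let
\[
  \kappa_s\colon V\to V,\qquad \kappa_s(v):=\Phi(s^{p-1}v).
\]
The first lemma turns ordinarity into a statement about these maps.

\begin{lemma}\label{lem:reduction}
Let $s\in V$ be nonzero, with divisor~$D$. Then $D$ is ordinary if and only
if $w\mapsto\Tr(s^{p-1}w)$ is bijective on $H^0(X,\omega\otimes L)$. This is
the case whenever $\kappa_s$ is bijective.
\end{lemma}
\begin{proof}
Frobenius acts on the sequence
$0\to L^{-1}\xrightarrow{\,s\,}\cO_X\to\cO_D\to0$, and on the first term it
acts by $u\mapsto s^{p-1}u^p$. By~\eqref{eq:vanishing}, we have
$H^i(D,\cO_D)\cong H^i(X,\cO_X)$ for $i\le n-2$, and the sequence
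\[
  0\to H^{n-1}(X,\cO_X)\to H^{n-1}(D,\cO_D)\to H^n(X,L^{-1})
  \to H^n(X,\cO_X)\to0
\]
is exact. Since $X$ is ordinary, $D$ is ordinary if and only if $s^{p-1}F$ is
bijective on $H^n(X,L^{-1})$. Serre duality gives the first assertion.

Multiplication by $\tau$ embeds $H^0(X,\omega\otimes L)$ in~$V$, and
\eqref{eq:projection} yields
\[
  \kappa_s(\tau w)=\frac{\Tr(\tau^ps^{p-1}w)}{\Tr(\tau^{p-1})}
  =\frac{\tau\,\Tr(s^{p-1}w)}{\Tr(\tau^{p-1})}.
\]
So if $\kappa_s$ is injective, then so is $w\mapsto\Tr(s^{p-1}w)$.
\end{proof}

Fix a basis $e_1,\dots,e_N$ of~$V$. Let $\varphi_i(u)$ be the $p$th power of
the $i$th coordinate of $\Phi(u)$. Each $\varphi_i$ is a $k$-linear
functional, and $\varphi_i(e_j^p)=\delta_{ij}$. For $s=\sum_js_je_j$, define
\begin{equation}\label{eq:A}
  A_{ij}(s):=\varphi_i(s^{p-1}e_j).
\end{equation}
These entries are forms of degree $p-1$ in $s_1,\dots,s_N$, and $\kappa_s$ is
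bijective exactly when $\det A(s)\ne0$. One coefficient of this determinant
does not depend on~$X$ at all.

\begin{lemma}\label{lem:coefficient}
The coefficient of $(s_1\cdots s_N)^{p-1}$ in $\det A(s)$ equals~$1$.
\end{lemma}

We derive the theorem before proving this.

\begin{proof}[Proof of Theorem~\ref{thm:divisors}]
The sum $\sum_{a\in\FF_p}a^j$ equals $-1$ if $j$ is a positive multiple of
$p-1$, and $0$ otherwise. The polynomial $\det A$ is homogeneous of degree
$N(p-1)$. Hence $(s_1\cdots s_N)^{p-1}$ is its only monomial with a nonzero
sum over $\FF_p^N$, and Lemma~\ref{lem:coefficient} gives
\[
  \sum_{s\in\FF_p^N}\det A(s)=(-1)^N\ne0.
\]
So $\det A(s)\ne0$ for some $s\in\FF_p^N$, necessarily nonzero. Its divisor
is ordinary by Lemma~\ref{lem:reduction}. By the first assertion of that
lemma, ordinarity is the nonvanishing of a determinant whose $p$th power is a
form in $s_1,\dots,s_N$. The ordinary members therefore form an open subset
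of $|L|$, which we have just shown to be nonempty.
\end{proof}

Lemma~\ref{lem:coefficient} rests on the following description of the rows
of~$A$.

\begin{lemma}\label{lem:rows}
There are polynomials $g_1,\dots,g_N\in k[s_1,\dots,s_N]$ such that
\[
  \sum_jA_{ij}\,ds_j=s_i^{p-1}ds_i+dg_i\qquad\text{for } i=1,\dots,N.
\]
\end{lemma}
\begin{proof}
Using multi-index notation, put
\[
  B(s):=\sum_{\gamma}\frac{(p-1)!}{\gamma_1!\cdots\gamma_N!}\,
  s^\gamma e^\gamma,
\]
where $\gamma$ ranges over the vectors with entries in $\{0,\dots,p-1\}$ and
sum~$p$. The multinomial expansion of $s^{p-1}e_j$ has exactly one term in
which some basis vector occurs to the power~$p$, namely $s_j^{p-1}e_j^p$. The
remaining terms add up to $\partial B/\partial s_j$. Thus
\[
  s^{p-1}e_j=s_j^{p-1}e_j^p+\frac{\partial B}{\partial s_j}.
\]
Apply $\varphi_i$ and set $g_i:=\varphi_i(B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coefficient}]
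By Lemma~\ref{lem:rows},
\[
  \det A\;ds_1\wedge\dots\wedge ds_N
  =\bigwedge_{i=1}^N\bigl(s_i^{p-1}ds_i+dg_i\bigr).
\]
Expand the right-hand side. All the forms $s_i^{p-1}ds_i$ and $dg_i$ are
closed, so each term containing some $dg_i$ is exact. Hence
\[
  \det A=(s_1\cdots s_N)^{p-1}+\sum_j\frac{\partial q_j}{\partial s_j}
\]
for some polynomials~$q_j$. In characteristic~$p$, no monomial of
$\partial q_j/\partial s_j$ has degree $p-1$ in~$s_j$. The claim follows.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rows} says that $A$ is $1/p$ times the Jacobian matrix of the
lifting $s_i\mapsto s_i^p+pg_i$ of Frobenius modulo~$p^2$. The last proof is
the coordinate form of the known fact that such a lifting induces a Frobenius
splitting; see Mehta and Srinivas~\cite{MS} and Buch, Thomsen, Lauritzen and
Mehta~\cite{BTLM}. We apply that fact to the vector space~$V$. No lifting of
$X$ or of its Frobenius is needed.
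\end{remark}

\section{Higher Codimension: Non-Ordinary Sections from Forests}
\label{sec:higher}

In this section, $k$ is algebraically closed of characteristic~$p$. The
construction handles every complete intersection of a given total degree that
involves at least one hyperplane.

\begin{theorem}\label{thm:counter}
For every integer $e\ge2$, there are $n>2e+2$ and a smooth ordinary
hypersurface $X\subset\PP^{n-1}$ of degree~$n$ with the following property.
Let $h_1,\dots,h_c$ be forms whose degrees are positive and add up to~$e$,
with $h_1$ linear. If $Z=X\cap\{h_1=\dots=h_c=0\}$ has codimension~$c$
in~$X$, then $Z$ is not ordinary.
\end{theorem}

Such an $X$ is Calabi--Yau, and its hyperplane sections form a complete
linear system. So the case $c=e$ answers the Problem negatively in
codimension~$e$.

We first build a form~$g$ for which the operator~\eqref{eq:HW} would have a
kernel if $g$ were the $(p-1)$st power of the equation of~$X$. We then make
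$g$ appear as a coefficient of such a power.

\lead{The trees.}
Free groups are residually finite. We may therefore choose a finite
group~$\Gamma$ with elements $\sigma_1,\dots,\sigma_e$ such that no nonempty
reduced word of length at most $2p+2$ in these elements and their inverses is
trivial. After taking a direct product with another finite group, we may
assume that $m:=|\Gamma|>p(e+1)$.

Let $R:=k[x_a:a\in\Gamma]$. For $a\in\Gamma$, put
\[
  C(a):=\{a\sigma_1,\dots,a\sigma_e\},\qquad \nu_a:=\prod_{a'\in C(a)}x_{a'}.
\]
Thus $\nu_a$ is a squarefree monomial of degree~$e$. For $b\in\Gamma$, let
$T_b$ be the set of elements $bu$, where $u$ is a word of length at most~$p$
in $\sigma_1,\dots,\sigma_e$ without inverses. Different words give different
elements. So $T_b$ is a complete $e$-ary tree of depth~$p$ with root~$b$, in
which a non-leaf vertex~$a$ has the children $C(a)$.

\begin{lemma}\label{lem:tree}
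If $a\in\Gamma$ and $C(a)\subseteq T_b$, then $a$ is a non-leaf vertex
of~$T_b$. In particular, $\nu_a=\nu_b$ only if $a=b$.
\end{lemma}
\begin{proof}
Write $a\sigma_1=bu$ and $a\sigma_2=bv$, with $u$ and $v$ as above. Then
$u\sigma_1^{-1}\sigma_2=v$ in~$\Gamma$. This relation has length at most
$2p+2$, so it holds in the free group. As $v$ contains no inverse letter,
$u$ must have the form $u'\sigma_1$. Hence $a=bu'$, where $u'$ has length at
most $p-1$. If $\nu_a=\nu_b$, then $a$ and $b$ are vertices of $T_b$ with the
same children, so they coincide.
\end{proof}

\lead{The forests.}
Fix $b\in\Gamma$. Starting from $x_b^p$, we repeatedly replace a factor $x_a$
by~$\nu_a$. This grows a forest with $p$ roots, and we record how often each
vertex has been replaced.

Formally, write $a^-$ for the parent of a vertex $a\ne b$ of~$T_b$. Call
$\lambda\colon T_b\to\ZZ_{\ge0}$ \emph{admissible} if
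$|\lambda|:=\sum_a\lambda(a)\le p$ and $\lambda(a)\le\lambda(a^-)$ for
all~$a$, with the convention $\lambda(b^-):=p$. An admissible function
vanishes on the leaves, because a path from the root to a leaf has $p+1$
vertices. Hence
\begin{equation}\label{eq:M}
  M_\lambda:=x_b^p\prod_{a\in T_b}\Bigl(\frac{\nu_a}{x_a}\Bigr)^{\lambda(a)}
  =\prod_{a\in T_b}x_a^{\lambda(a^-)-\lambda(a)}
\end{equation}
is a monomial of degree $p+|\lambda|(e-1)$. Put
\[
  \cA_b:=\{M_\lambda:|\lambda|=p\},\qquad
  \cB_b:=\{M_\lambda:|\lambda|=p-1\}.
\]
The members of $\cA_b$ have degree $pe$, and $\nu_b^p$ is one of them. For
example, if $p=e=2$ and $C(b)=\{a,a'\}$, then
\[
  \cB_b=\{x_bx_ax_{a'}\},\qquad
  \cA_b=\{x_a^2x_{a'}^2,\ x_bx_{a'}\nu_a,\ x_bx_a\nu_{a'}\}.
\]

\begin{lemma}\label{lem:forest}
Let $a,b\in\Gamma$.
\begin{enumerate}
\item[(i)] For every monomial $q$, we have $q\nu_a\in\cA_b$ if and only if
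  $qx_a\in\cB_b$.
\item[(ii)] The only member of $\cA_b\cup\cB_b$ that is divisible by the
  $p$th power of a variable is $\nu_b^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $qx_a=M_\lambda$ with $|\lambda|=p-1$. By~\eqref{eq:M}, we
have $a\in T_b$ and $\lambda(a)<\lambda(a^-)$. Raising $\lambda(a)$ by one
gives an admissible function with sum~$p$ and monomial $q\nu_a$.

Conversely, suppose that $q\nu_a=M_\lambda$ with $|\lambda|=p$. Then
$C(a)\subseteq T_b$, so $a$ is a non-leaf vertex by Lemma~\ref{lem:tree}.
Every child $a'$ of~$a$ occurs in $M_\lambda$, so $\lambda(a')<\lambda(a)$.
Lowering $\lambda(a)$ by one gives an admissible function with sum $p-1$ and
monomial $qx_a$.

(ii) Let $|\lambda|\in\{p-1,p\}$. Then $\lambda\ne0$, so $\lambda(b)\ge1$ and
the exponent of $x_b$ is less than~$p$. If the exponent of another variable
$x_a$ is at least~$p$, then $\lambda(a^-)=p$, and $\lambda$ vanishes
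elsewhere. Admissibility forces $a^-=b$, so $M_\lambda=\nu_b^p$.
\end{proof}

\lead{The form $g$.}
Define
\begin{equation}\label{eq:g}
  g:=\Bigl(\prod_{a\in\Gamma}x_a\Bigr)^{p-1}
  \Biggl(1+\sum_{b\in\Gamma}\ \sum_{M\in\cA_b\setminus\{\nu_b^p\}}
  \frac{\nu_b^p}{M}\Biggr).
\end{equation}
By Lemma~\ref{lem:forest}(ii), this is a polynomial. It is homogeneous of
degree $m(p-1)$, and $\Tr(g)=1$ because none of the fractions equals~$1$. To
a linear form $\ell=\sum_as_ax_a$ we attach the form
\[
  w_\ell:=\sum_as_a\nu_a
\]
of degree~$e$. It will be the kernel vector.

\begin{lemma}\label{lem:kernel}
For all forms $\ell\in R_1$ and $h\in R_{e-1}$, we have
$\Tr\bigl(g\,(\ell h)^{p-1}w_\ell\bigr)=0$.
\end{lemma}
\begin{proof}
Let $q$ be a monomial of degree $(p-1)e$, and let $a\in\Gamma$. We compute
$\Tr(gq\nu_a)$ from~\eqref{eq:g}, one summand at a time.

The summand $1$ contributes only if $q\nu_a$ is the $p$th power of a
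monomial. That monomial has degree~$e$ and is divisible by the squarefree
monomial~$\nu_a$. So this happens exactly when $q\nu_a=\nu_a^p$, and the
contribution is then~$\nu_a$. By Lemma~\ref{lem:tree}, the equality
$q\nu_a=\nu_b^p$ cannot hold for $b\ne a$.

The summand $\nu_b^p/M$ contributes only if the exponent vectors of $q\nu_a$
and~$M$ agree modulo~$p$. All exponents of $M$ are less than~$p$, so $M$ then
divides $q\nu_a$. Both have degree $pe$. So this happens exactly when
$q\nu_a=M$, and the contribution is then~$\nu_b$.

Adding up, and using Lemma~\ref{lem:forest}(i), we obtain
\[
  \Tr(gq\nu_a)=\sum_{b:\ q\nu_a\in\cA_b}\nu_b=\sum_{b:\ qx_a\in\cB_b}\nu_b.
\]
The last sum depends only on the product $qx_a$. Let $\Psi\colon R\to R$ be
the $p^{-1}$-linear map that sends a monomial $M$ to
$\sum_{b:\,M\in\cB_b}\nu_b$. By $p^{-1}$-linearity,
\[
  \Tr(gqw_\ell)=\Psi(q\ell)
  \qquad\text{for all } q\in R_{(p-1)e}\text{ and }\ell\in R_1.
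\]
Now take $q=(\ell h)^{p-1}$. Then
\[
  q\ell=\ell^ph^{p-1}=\Bigl(\sum_as_a^px_a^p\Bigr)h^{p-1}.
\]
Every monomial here is divisible by the $p$th power of a variable. By
Lemma~\ref{lem:forest}(ii), none of them lies in any $\cB_b$, so
$\Psi(q\ell)=0$.
\end{proof}

\lead{The hypersurface.}
By~\eqref{eq:g}, we can write $g=\sum_{t\in I}N_t$ for a finite list of
monomials~$N_t$, possibly with repetitions. Factor each of them as
\[
  N_t=\prod_{j\in\ZZ/(p-1)}N_{t,j},
\]
with monomials $N_{t,j}$ of degree~$m$. Introduce $r:=(p-1)|I|$ new variables
$y_{t,j}$, and let $Y$ be their product. Put
\[
  f_0:=Y\sum_{t\in I}\ \sum_{j\in\ZZ/(p-1)}N_{t,j}\,\frac{y_{t,j}}{y_{t,j+1}}.
\]
This is a form of degree $n:=m+r$ in the ring $S:=R[y_{t,j}]$, and it is
homogeneous of degree~$r$ in the new variables. Rename the $n$ variables
of~$S$ as $v_1,\dots,v_n$.

The monomials $v_i^{n-1}v_j$ define a closed embedding of $\PP^{n-1}$, since
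on the chart $v_i\ne0$ their ratios include the coordinates $v_j/v_i$. The
same is then true after $f_0$ is added to them. By Bertini's theorem, for
general $c_{ij}\in k$ the form
\[
  f:=f_0+\sum_{i,j}c_{ij}\,v_i^{n-1}v_j
\]
defines a smooth hypersurface. This is our~$X$. Let $\pi\colon S\to R$ be the
homomorphism that sets all $y_{t,j}$ to zero.

\begin{lemma}\label{lem:realize}
For every form $u\in S$ of degree $0$ or $pe$, we have
\[
  \pi\bigl(\Tr(f^{p-1}u)\bigr)=-\Tr\bigl(g\,\pi(u)\bigr),
\]
where the traces are those of $S$ and of $R$, respectively.
\end{lemma}
\begin{proof}
A monomial of $f^{p-1}u$ with nonzero trace has the form
$(v_1\cdots v_n)^{p-1}v^{p\alpha}$ with $|\alpha|\le e$. Its exponents are
less than $p(e+1)$, and hence less than $n-1$. So the terms
$c_{ij}v_i^{n-1}v_j$ play no role, and we may replace $f$ by~$f_0$.

The map $\pi\circ\Tr$ kills every monomial whose $y$-part differs from
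$Y^{p-1}$. The form $f_0^{p-1}$ already has degree $r(p-1)$ in the
$y$-variables. So only $\pi(u)$ contributes, and it is multiplied by the
coefficient of $Y^{p-1}$ in $f_0^{p-1}$. It remains to show that this
coefficient is~$-g$.

Consider a product of $p-1$ summands of~$f_0$, in which the summand $(t,j)$
is used $\mu_{t,j}$ times. Its $y$-part is $Y^{p-1}$ exactly when
$\mu_{t,j}=\mu_{t,j-1}$ for all $t$ and~$j$. The $\mu_{t,j}$ add up to $p-1$,
so this means that $\mu_{t,j}=1$ for one value of~$t$ and all~$j$, while all
other multiplicities vanish. The coefficient is therefore
$(p-1)!\sum_tN_t=-g$, by Wilson's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We have $n>m>2e+2$. Lemma~\ref{lem:realize} with $u=1$ gives
$\Tr(f^{p-1})=-1$, so Frobenius is bijective on $H^{n-2}(X,\cO_X)$
by~\eqref{eq:HW}. The groups $H^i(X,\cO_X)$ vanish for $0<i<n-2$. Hence $X$
is ordinary.

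Fix positive degrees $d_1=1,d_2,\dots,d_c$ with sum~$e$. The regular
sequences $(h_1,\dots,h_c)$ of forms of these degrees in~$S$ make up an open
subset~$U$ of an affine space. To a point of~$U$ we attach
\[
  W:=\bigl(S/(h_1,\dots,h_c)\bigr)_e,\qquad
  \kappa(w):=\Tr\bigl((fh_1\cdots h_c)^{p-1}w\bigr).
\]
By~\eqref{eq:projection}, $\kappa$ is a well-defined endomorphism of~$W$.
Every $Z$ as in the theorem has positive dimension and comes from a point
of~$U$. Since $\deg f=n>e$, its operator~\eqref{eq:HW} is~$\kappa$. So we
must show that $\kappa$ is not bijective at any point of~$U$.

The spaces $W$ form a vector bundle on~$U$. In a local frame, the $p$th
powers of the matrix entries of $\kappa$ are regular functions. Bijectivity
is thus an open condition. As $U$ is irreducible, it suffices to show that
bijectivity fails on some nonempty open subset.

Write $\bar h_i:=\pi(h_i)$ and $\ell:=\bar h_1$. Let $U'\subseteq U$ be the
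set where $\bar h_1,\dots,\bar h_c$ is a regular sequence in~$R$ and $w_\ell$
has nonzero class in
\[
  \overline W:=\bigl(R/(\bar h_1,\dots,\bar h_c)\bigr)_e.
\]
This set is open, because $\dim\overline W$ is constant on regular sequences.
To find a point in it, pick $a\in\Gamma$ and distinct elements
$a_2,\dots,a_c$ outside $\{a\}\cup C(a)$, and take $h_1=x_a$ and
$h_i=x_{a_i}^{d_i}$ for $i\ge2$. Then $w_\ell=\nu_a$ involves none of these
variables.

At a point of $U'$, the map $\pi$ induces a surjection $W\to\overline W$. By
Lemma~\ref{lem:realize}, it carries $\kappa$ to the endomorphism
\[
  \bar\kappa(w):=-\Tr\bigl(g\,(\bar h_1\cdots\bar h_c)^{p-1}w\bigr)
\]
of $\overline W$. By Lemma~\ref{lem:kernel}, $\bar\kappa$ kills the nonzero
class of~$w_\ell$. So $\bar\kappa$ is not surjective, and neither
is~$\kappa$.
\end{proof}

\begin{corollary}\label{cor:degree}
For every $d\ge1$ there is a smooth ordinary hypersurface $X'$ in some
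projective space over~$k$ such that no member of $|\cO_{X'}(d)|$ is ordinary.
\end{corollary}
\begin{proof}
Take $X$ from Theorem~\ref{thm:counter} with $e=d+1$, and let $X'$ be a
general hyperplane section. It is smooth by Bertini's theorem and ordinary by
Theorem~\ref{thm:divisors}. Every member of $|\cO_{X'}(d)|$ is cut out on $X$
by a linear form and a form of degree~$d$, so it is not ordinary.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Our counterexamples have large dimension, and so do their non-ordinary
sections. The smallest case beyond Theorem~\ref{thm:divisors} is therefore
not decided here.

\begin{question}
Let $L$ be very ample on an ordinary Calabi--Yau threefold. Is the curve cut
out by two general members of $|L|$ ordinary?
\end{question}

The proof of Theorem~\ref{thm:divisors} shows that $\kappa_s$ is generically
bijective for any Frobenius splitting of~$X$. The special form $\tau^{p-1}$
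is used only in Lemma~\ref{lem:reduction}, to embed $H^0(X,\omega\otimes L)$
in $H^0(X,L)$ as an invariant subspace.

\begin{question}
Is the general member of a complete very ample linear system ordinary on
every smooth projective Frobenius split variety?
\end{question}

\end{document}
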